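\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dvec}{\boldsymbol{d}}

\begin{document}

\title{A short proof of rapid mixing for the switch chain\\ on irregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The switch chain samples graphs with a given degree sequence by repeatedly
rewiring two random edges. Greenhill proved that it is rapidly mixing when
the degrees are positive and $3\leq d_{\max}\leq \frac14\sqrt{M}$, where
$d_{\max}$ is the largest degree and $M$ is the degree sum.
We give a short, elementary proof of this theorem, without paths, encodings
or comparison with another chain. Squaring the Laplacian of the chain reduces
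the problem to one fact about the fifteen perfect matchings of $K_6$.
The proof also replaces the factor $d_{\max}^{14}M^9$ in the mixing time
bound by $M^2$.
\end{abstract}

\section{Introduction}\label{s:intro}

A \emph{switch} deletes two vertex-disjoint edges from a graph and joins
their four ends by two new disjoint edges, so that no degree changes.
The \emph{switch chain} performs switches at random, refusing those which
would repeat an edge. Its stationary distribution is uniform on the graphs
with the given degrees, and the question is how quickly it converges.

Kannan, Tetali and Vempala~\cite{KTV} studied this question for bipartite
graphs, and Cooper, Dyer and Greenhill~\cite{CDG} proved rapid mixing for
regular graphs. Greenhill~\cite{G} extended the latter result to irregular
sequences whose maximum degree is not too large. Her proof takes from~\cite{CDG}
a multicommodity flow, built by decomposing the symmetric difference of two
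graphs into circuits. It bounds the load of this flow by counting encodings
with up to four defects, using a switching argument in three phases.

In Sections~\ref{s:chain} and~\ref{s:analysis} we prove her theorem by a local
argument, which looks only at two switches applied to the same graph.

For a sequence $\dvec=(d_1,\ldots,d_n)$, let $\Omega(\dvec)$ be the set of
simple graphs on $\{1,\ldots,n\}$ in which each vertex $j$ has degree $d_j$.
The sequence is \emph{graphical} if such a graph exists. Its smallest entry,
largest entry and sum are denoted by $d_{\min}$, $d_{\max}$ and $M$.
For $0<\varepsilon<1$, the \emph{mixing time} $\tau(\varepsilon)$ is the number
of steps needed to come within total variation distance $\varepsilon$ of the
uniform distribution, from the worst initial state. Logarithms are natural.

\begin{theorem}\label{main}
Suppose that $\dvec$ is graphical, with $d_{\min}\geq 1$ and
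$d_{\max}\leq\frac14\sqrt{M}$. Then the switch chain on $\Omega(\dvec)$ has
mixing time
\[
 \tau(\varepsilon)\leq \tfrac{1}{20}\,M^2
   \left(M\log(M)+\log(\varepsilon^{-1})\right).
\]
\end{theorem}

This contains the main theorem of~\cite{G}, which also assumes
$d_{\max}\geq 3$ and has $\frac1{10}d_{\max}^{14}M^9$ in place of
$\frac1{20}M^2$. We quote only two standard facts: that the chain is
irreducible, and that eigenvalues bound the mixing time.

The reason for rapid mixing is easy to describe. The perfect matchings of four
points, joined by switches, form a triangle, whose Laplacian has spectral gap~3.
For six points the gap is~5. When the Laplacian of the whole chain is squared,
a typical switch gains $5-3$ for each of the roughly $M/2$ ways to choose a
third edge. The ban on multiple edges costs $O(d_{\max}^2)$ per switch, and the
hypothesis on $d_{\max}$ makes the gain larger than the cost.

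Section~\ref{s:sharper}, which is not needed for Theorem~\ref{main}, tightens
two of the estimates. This gives the exact order of the spectral gap whenever
$3\leq d_{\max}\leq\frac13\sqrt M$.

\subsection{Related work}\label{s:related}

Greenhill and Sfragara~\cite{GS} relaxed the constant $\frac14$ of~\cite{G} to
$\frac13$, using the same flow. Amanatidis and Kleer~\cite{AK} found a shorter
route to rapid mixing, valid for strongly stable sequences. They bound a flow
for the chain of Jerrum and Sinclair~\cite{JS}, whose states may have slightly
wrong degrees, and then transfer this flow to the switch chain.
Flows were used under other stability conditions in~\cite{EGMMSS,GG}.

Sharper bounds are known for smaller degrees. Tikhomirov and Youssef~\cite{TY}
found the order of the spectral gap for sparse regular bipartite graphs.
Robertson~\cite{R} used high-dimensional expansion to obtain a gap of order
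$1/M$ and mixing time $O(d_{\max}^2M\log M)$ when $M\geq Cd_{\max}^8$, for a
constant $C$. In that range his mixing time bound is better than ours.
The sets $\Omega_K$ defined below correspond to links in his complex, though
he studies links with many free edges and we need only two or three.

Our method is closest to that of Caputo~\cite{C}, who squared the generator of
a binary collision process to reduce its spectral gap to that of three
particles. (Knabe~\cite{K} had used a similar device for quantum spin chains.)
Lemma~\ref{expand} is an adaptation of Caputo's expansion. Completing a square
around a 4-cycle, as in Lemma~\ref{disjoint}, is the discrete Bochner argument
of Boudou, Caputo, Dai Pra and Posta~\cite{BCDP}; see also its recent
application to the hard-core model~\cite{GJMPPS}. The spectrum of the
unrestricted graph in Lemma~\ref{six} is classical, and is a special case of
the results of Diaconis and Holmes~\cite{DH}.

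Caputo's reduction was brought to switch chains by Fu, Qin and Wang~\cite{FQW},
who proved rapid mixing for all bipartite degree sequences. A preprint of
OpenAI~\cite{O} does the same for all graphical sequences, and so covers far
more sequences than Theorem~\ref{main}. In both papers the particles are
\emph{vertices}. The three-particle problem is then a variance inequality for
three-row matrices with arbitrary margins, and the result must be transferred
from a heat-bath chain. In~\cite{O}, two further estimates are needed for
updates on disjoint pairs. Our contribution is to take \emph{edges} as the
particles and to control the errors caused by forbidden multiple edges.
The three-particle problem then has at most fifteen states, and the switch
chain is analysed directly.

\section{The switch chain and its Laplacian}\label{s:chain}

Throughout, $\dvec$ is graphical with $d_{\min}\geq 1$ and $M\geq 9d_{\max}^2$.
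We identify a graph with its edge set and write
\[
 \Omega=\Omega(\dvec),\qquad m=M/2,\qquad D=d_{\max}-1.
\]
Every $G\in\Omega$ has $m$ edges, and has
\[
 a(\dvec)=\binom m2-\sum_{j=1}^n\binom{d_j}{2}\leq \frac{M^2}{8}
\]
unordered pairs of vertex-disjoint edges. In one step, the chain picks such a
pair $F$ and one of the three perfect matchings $F'$ of its four ends, both
uniformly. It moves to $(G\setminus F)\cup F'$ if $F'$ is disjoint from
$G\setminus F$, and otherwise stays at $G$. Some switch is always available,
since for any edge $xy$ at most $2d_{\max}^2<m$ edges contain a neighbour of
$x$ or $y$.

A single edge, or a path of two edges, is determined by its degrees. Hence
distinct $G,H\in\Omega$ satisfy $|G\setminus H|\geq2$, with equality exactly
when they differ by a switch. In this case we write $G\sim H$. This relation
defines the \emph{switch graph} on $\Omega$, which is connected for every
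graphical sequence (see~\cite{T}).

\subsection{The spectral gap}

For $f:\Omega\to\mathbb{R}$ put $\delta(G,H)=f(G)-f(H)$. The Laplacian $L$ of
the switch graph satisfies
\[
 (Lf)(G)=\sum_{H\sim G}\delta(G,H),\qquad
 \langle f,Lf\rangle=\sum_{\{G,H\}}\delta(G,H)^2.
\]
Here the inner product is the standard one, and a sum over $\{G,H\}$ always
runs over the edges of the switch graph. Let $\gamma$ be the least nonzero
eigenvalue of $L$. Diagonalising shows that, for the Laplacian of any graph
and any real $\beta$,
\begin{equation}\label{criterion}
 \|Lf\|^2\geq\beta\,\langle f,Lf\rangle\ \text{ for all $f$}
 \quad\Longleftrightarrow\quad
 \text{all nonzero eigenvalues of $L$ are at least $\beta$.}
\end{equation}

By Sinclair~\cite[Proposition~1]{S}, an irreducible aperiodic chain on $\Omega$
with a symmetric transition matrix has
$\tau(\varepsilon)\leq(1-\lambda_*)^{-1}\log(|\Omega|/\varepsilon)$, where
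$\lambda_*$ is the largest absolute value of an eigenvalue other than~1.
The transition matrix of the switch chain is $I-L/(3a(\dvec))$. Its diagonal
entries are at least $\frac13$, so its eigenvalues are at least $-\frac13$.
Also $|\Omega|\leq M^M$, because every graph in $\Omega$ arises by pairing up
$M$ half-edges. Therefore
\begin{equation}\label{mixing}
 \tau(\varepsilon)\leq\max\left\{\frac{3M^2}{8\gamma},\,\frac32\right\}
 \left(M\log(M)+\log(\varepsilon^{-1})\right).
\end{equation}

\subsection{Expanding the square}

Fix $f:\Omega\to\mathbb{R}$. A \emph{corner} is an ordered triple $(G,H,H')$
with $H\sim G$ and $H'\sim G$, where $H=H'$ is allowed. Its \emph{weight} is
$\delta(G,H)\,\delta(G,H')$, so $\|Lf\|^2$ is the total weight of all corners.
Between them, the two switches of a corner delete two, three or four edges
of~$G$. Let $R$ be the total weight of the corners which delete four.

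For a graph $K$, let $\Omega_K=\{G\in\Omega: K\subseteq G\}$, and let $L_K$ be
the Laplacian of the subgraph of the switch graph induced by $\Omega_K$.
In expressions involving $L_K$ we restrict $f$ to $\Omega_K$. Summing over
graphs $K$ with $\Omega_K\neq\emptyset$, define
\[
 Q_2=\sum_{|K|=m-2}\|L_Kf\|^2,\qquad Q_3=\sum_{|K|=m-3}\|L_Kf\|^2.
\]

\begin{lemma}\label{expand}
We have $\|Lf\|^2=Q_3-(m-3)\,Q_2+R$.
\end{lemma}

\begin{proof}
The quantity $\|L_Kf\|^2$ is the total weight of the corners with
$K\subseteq G\cap H\cap H'$. So a corner which deletes two edges is counted
$m-2$ times in $Q_3$ and once in $Q_2$. A corner which deletes three is counted
once in $Q_3$ and not in $Q_2$. A corner which deletes four is counted only
in~$R$.
\end{proof}

\section{Analysing the expansion}\label{s:analysis}

We begin with $R$. Two switches which delete different edges usually commute,
and commuting switches contribute a sum of squares.

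\begin{lemma}\label{disjoint}
We have $R\geq-4D^2\,\langle f,Lf\rangle$.
\end{lemma}

\begin{proof}
Consider a corner $(G,H,H')$ which deletes four edges. Call it a \emph{clash}
if some edge is inserted by both switches.

If the corner is not a clash then $G\triangle H$ and $G\triangle H'$ are
disjoint. Performing both switches gives a graph $G'\in\Omega$, and
$G,H,G',H'$ is a 4-cycle in the switch graph. Each of
\[
 (G,H,H'),\quad (H,G',G),\quad (G',H',H),\quad (H',G,G')
\]
deletes four edges and is not a clash, and starting from any one of them
produces the same four. These quadruples therefore partition the corners in
$R$ which are not clashes. The four weights add up to
\[
 \bigl(f(G)-f(H)+f(G')-f(H')\bigr)^2\geq0.
\]

Given $G\sim H$, at most $2D^2$ graphs $H'$ complete a clash. Indeed, there are
two choices for an edge $xy\in H\setminus G$ to be inserted by both switches.
Then $H'$ is determined by the edge which it deletes at $x$ and the edge which
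it deletes at $y$. Neither lies in $G\setminus H$, so there are at most $D$
choices for each. The weight of a clash is at least
$-\frac12\delta(G,H)^2-\frac12\delta(G,H')^2$, and the definition of a clash is
symmetric in $H$ and $H'$. Hence
\[
 R\geq-2D^2\sum_{G\in\Omega}\,\sum_{H\sim G}\delta(G,H)^2
  =-4D^2\,\langle f,Lf\rangle. \qedhere
\]
\end{proof}

Next comes the only eigenvalue calculation in the proof. It says that
forbidding an edge of $K_6$ costs at most~1 in the gap.

\begin{lemma}\label{six}
Let $\Gamma$ be the graph on the fifteen perfect matchings of $K_6$ in which
two matchings are adjacent if they differ by a switch. Fix $c$ edges of $K_6$,
and let $\Gamma'$ be the subgraph induced by the matchings which avoid them.
Then every nonzero Laplacian eigenvalue of $\Gamma'$ is at least $5-c$.
\end{lemma}

\begin{proof}
Two distinct matchings are adjacent exactly when they share an edge, and
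$\Gamma$ is 6-regular. Adjacent matchings have one common neighbour, namely the
third matching through their shared edge. Two distinct non-adjacent matchings
form a hexagon, and have three common neighbours, one for each pair of opposite
sides. So the adjacency matrix $A$ of $\Gamma$ satisfies
\[
 A^2=6I+A+3(J-I-A),\qquad\text{that is,}\qquad (A-I)(A+3I)=3J,
\]
where $J$ is the all-ones matrix. On vectors $g$ with sum zero, the eigenvalues
of $A$ are therefore $1$ and $-3$, and $\langle g,Ag\rangle\leq\|g\|^2$.

An edge outside a given matching lies in exactly one of its six neighbours, so
$\Gamma'$ has minimum degree at least $6-c$. Let $g$ be a Laplacian eigenvector
of $\Gamma'$ with eigenvalue $\lambda\neq0$, extended by zero to $\Gamma$.
Then $g$ has sum zero, and
\[
 \lambda\|g\|^2\geq(6-c)\|g\|^2-\langle g,Ag\rangle\geq(5-c)\|g\|^2. \qedhere
\]
\end{proof}

Now we compare $Q_3$ with $Q_2$, one switch at a time.

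\begin{lemma}\label{gain}
We have $Q_3-(m-3)\,Q_2\geq(m-4D^2-16D)\,\langle f,Lf\rangle$.
\end{lemma}

\begin{proof}
For an edge $\{G,H\}$ of the switch graph, let $U$ be the set of four vertices
involved in the switch. We use the following notation, all of which depends
on $\{G,H\}$:
\begin{itemize}
\item $q=|\Omega_{G\cap H}|$;
\item $r$ is the number of edges of $G\cap H$ with both ends in $U$;
\item $B$ is the set of edges of $G\cap H$ with no end in $U$;
\item for $e\in B$, $t_e$ is the number of edges of $G\cap H$ which join $U$ to
 an end of $e$.
\end{itemize}
Two of the three perfect matchings of $U$ are $G\setminus H$ and
$H\setminus G$, and the $r$ edges inside $U$ belong to the third. Hence
$(r,q)$ is $(0,3)$, $(1,2)$ or $(2,2)$. In every case $5-r\geq q+1$.

If $|K|=m-2$ then $\Omega_K$ induces a complete graph, so
$L_K^2=|\Omega_K|\,L_K$. The only such $K$ with $G,H\in\Omega_K$ is $G\cap H$,
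and therefore
\begin{equation}\label{Q2}
 Q_2=\sum_{\{G,H\}}q\;\delta(G,H)^2.
\end{equation}

If $|K|=m-3$, call $K$ \emph{good} if its degrees fall short of $\dvec$ at six
distinct vertices. Let $c(K)$ be the number of edges of $K$ spanned by these
six vertices. The graphs in $\Omega_K$ are obtained by adding to $K$ a perfect
matching of the six vertices which avoids those $c(K)$ edges. So
Lemma~\ref{six} and (\ref{criterion}) give
\[
 \|L_Kf\|^2\geq(5-c(K))\,\langle f,L_Kf\rangle.
\]
The good graphs $K$ with $G,H\in\Omega_K$ are exactly the graphs
$(G\cap H)\setminus\{e\}$ with $e\in B$, and for these $c(K)=r+t_e$.
Discarding the other terms of $Q_3$, which are nonnegative, we obtain
\begin{equation}\label{Q3}
 Q_3\geq\sum_{\{G,H\}}\,\sum_{e\in B}(5-r-t_e)\;\delta(G,H)^2.
\end{equation}
By (\ref{Q2}) and (\ref{Q3}), we have
$Q_3-(m-3)Q_2\geq\sum_{\{G,H\}}w\,\delta(G,H)^2$, where
\begin{equation}\label{w}
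 w=(5-r)\,|B|-\sum_{e\in B}t_e-(m-3)\,q.
\end{equation}

Each vertex of $U$ has degree at most $D$ in $G\cap H$. So at most $4D$ of the
$m-2$ edges of $G\cap H$ meet $U$, and each of them meets at most $D$ edges
of $B$. Thus $|B|\geq m-2-4D$ and $\sum_{e\in B}t_e\leq4D^2$.
Since $2\leq q\leq3$,
\begin{align*}
 w&\geq(q+1)(m-2-4D)-4D^2-(m-3)\,q\\
  &=m+(q-2)-4(q+1)D-4D^2\\
  &\geq m-16D-4D^2. \qedhere
\end{align*}
\end{proof}

It remains to add the two estimates.

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{expand}, \ref{disjoint} and~\ref{gain} show that
$\|Lf\|^2\geq(m-8D^2-16D)\,\langle f,Lf\rangle$ for every $f$.
By (\ref{criterion}) and the hypothesis $M\geq16d_{\max}^2$,
\[
 \gamma\geq m-8D^2-16D=\tfrac12M-8d_{\max}^2+8\geq8.
\]
As $M\geq16$, the maximum in (\ref{mixing}) is at most
$\frac3{64}M^2\leq\frac1{20}M^2$.
\end{proof}

\subsection{A sharper estimate}\label{s:sharper}

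With a little more care, the same argument covers the range of~\cite{GS} and
saves another factor of~$M$.

\begin{proposition}\label{sharp}
Suppose that $\dvec$ is graphical, with $d_{\min}\geq1$ and
$3\leq d_{\max}\leq\frac13\sqrt M$. Then $\frac1{54}M\leq\gamma\leq\frac{10}9M$,
and
\[
 \tau(\varepsilon)\leq21\,M\left(M\log(M)+\log(\varepsilon^{-1})\right).
\]
\end{proposition}

\begin{proof}
First we improve the bound on the clashes. Fix $G$ and a non-edge $xy$ of $G$.
For neighbours $u$ of $x$ and $v$ of $y$, put $z_{uv}=\delta(G,H)$ if replacing
$xu,yv$ by $xy,uv$ is a switch producing some $H\in\Omega$, and put $z_{uv}=0$
otherwise. The clashes at $G$ in which both switches insert $xy$ have total
weight
\[
 \sum_{u\neq u',\ v\neq v'}z_{uv}\,z_{u'v'}
 =\bigl\langle z,\bigl((J-I)\otimes(J-I)\bigr)z\bigr\rangle\geq-D\,\|z\|^2,
\]
because both factors $J-I$ have all their eigenvalues in $[-1,D]$.
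Put $\sigma=\sum_{H\sim G}\delta(G,H)^2$. Each switch inserts two edges, so
summing over $xy$ gives at least $-2D\sigma$. This sum counts each clash at $G$
once, except that those with $H\setminus G=H'\setminus G$ are counted twice.
Each $H$ has at most one such partner $H'$, so these exceptional clashes have
total weight at most $\sigma$. Hence the clashes at $G$ have total weight at
least $-(2D+1)\sigma$, and
\[
 R\geq-(4D+2)\,\langle f,Lf\rangle.
\]

Next we return to (\ref{w}). At most $4D-2r$ edges of $G\cap H$ have exactly
one end in $U$, so $|B|\geq m-2-4D+r$ and $\sum_{e\in B}t_e\leq(4D-2r)D$.
For $r=0,1,2$ respectively, $w$ is therefore at least
\[
 2m-4D^2-20D-1,\qquad 2m-4D^2-14D+2,\qquad m-4D^2-8D+6.
\]
The last is the smallest, since $m\geq\frac92d_{\max}^2\geq12D+7$.
By Lemma~\ref{expand} and (\ref{criterion}),
\[
 \gamma\geq m-4D^2-12D+4
 =\tfrac12M-\tfrac{13}3d_{\max}^2+\tfrac13(d_{\max}-6)^2\geq\tfrac1{54}M.
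\]
The mixing time bound now follows from (\ref{mixing}).

For the upper bound on $\gamma$, choose an edge which lies in some but not all
graphs of $\Omega$, and let $X$ be the set of graphs which contain it.
In the switch graph, an element of $X$ has at most $M$ neighbours outside $X$,
and an element of $\Omega\setminus X$ has at most $d_{\max}^2$ neighbours
in~$X$. If $b$ edges of the switch graph leave $X$, then the Rayleigh quotient
of the centred indicator function of $X$ gives
\[
 \gamma\leq\frac b{|X|}+\frac b{|\Omega\setminus X|}
 \leq M+d_{\max}^2\leq\tfrac{10}9M. \qedhere
\]
\end{proof}

Since $a(\dvec)$ has order $M^2$, the spectral gap $\gamma/(3a(\dvec))$ of the
switch chain has order exactly $1/M$ throughout this range.

\begin{thebibliography}{99}

\bibitem{AK} G.~Amanatidis and P.~Kleer,
Rapid mixing of the switch Markov chain for strongly stable degree sequences,
\emph{Random Structures Algorithms} \textbf{57} (2020), 637--657.

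\bibitem{BCDP} A.-S.~Boudou, P.~Caputo, P.~Dai Pra and G.~Posta,
Spectral gap estimates for interacting particle systems via a Bochner-type
identity, \emph{J. Funct. Anal.} \textbf{232} (2006), 222--258.

\bibitem{C} P.~Caputo,
On the spectral gap of the Kac walk and other binary collision processes,
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{4} (2008), 205--222.

\bibitem{CDG} C.~Cooper, M.~Dyer and C.~Greenhill,
Sampling regular graphs and a peer-to-peer network,
\emph{Combin. Probab. Comput.} \textbf{16} (2007), 557--593.
Corrigendum: arXiv:1203.6111.

\bibitem{DH} P.~Diaconis and S.~Holmes,
Random walks on trees and matchings,
\emph{Electron. J. Probab.} \textbf{7} (2002), paper~6.

\bibitem{EGMMSS} P.~L.~Erd\H{o}s, C.~Greenhill, T.~R.~Mezei, I.~Mikl\'os,
D.~Solt\'esz and L.~Soukup,
The mixing time of switch Markov chains: a unified approach,
\emph{European J. Combin.} \textbf{99} (2022), 103421.

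\bibitem{FQW} W.~Fu, Q.~Qin and G.~Wang,
Spectral gap for the binary fixed-margin swap chain,
arXiv:2606.22636 (2026).

\bibitem{GG} P.~Gao and C.~Greenhill,
Mixing time of the switch Markov chain and stable degree sequences,
\emph{Discrete Appl. Math.} \textbf{291} (2021), 143--162.

\bibitem{GJMPPS} A.~G\"obel, M.~Jenssen, M.~Michelen, M.~Pappik, W.~Perkins and
L.~Schiller,
A simple proof of rapid mixing on random regular graphs beyond uniqueness,
arXiv:2606.27545 (2026).

\bibitem{G} C.~Greenhill,
The switch Markov chain for sampling irregular graphs,
in \emph{Proc. 26th ACM--SIAM Symposium on Discrete Algorithms} (2015),
1564--1572. arXiv:1412.5249.

\bibitem{GS} C.~Greenhill and M.~Sfragara,
The switch Markov chain for sampling irregular graphs and digraphs,
\emph{Theoret. Comput. Sci.} \textbf{719} (2018), 1--20.

\bibitem{JS} M.~Jerrum and A.~Sinclair,
Fast uniform generation of regular graphs,
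\emph{Theoret. Comput. Sci.} \textbf{73} (1990), 91--100.

\bibitem{KTV} R.~Kannan, P.~Tetali and S.~Vempala,
Simple Markov-chain algorithms for generating bipartite graphs and tournaments,
\emph{Random Structures Algorithms} \textbf{14} (1999), 293--308.

\bibitem{K} S.~Knabe,
Energy gaps and elementary excitations for certain VBS-quantum
antiferromagnets, \emph{J. Stat. Phys.} \textbf{52} (1988), 627--638.

\bibitem{O} OpenAI,
Polynomial mixing of the switch chain for every graphical degree sequence,
preprint (September 2026), \texttt{github.com/openai/math}.

\bibitem{R} S.~J.~Robertson,
Mixing times of switch chains via high-dimensional expansion,
arXiv:2610.09506 (2026).

\bibitem{S} A.~Sinclair,
Improved bounds for mixing rates of Markov chains and multicommodity flow,
\emph{Combin. Probab. Comput.} \textbf{1} (1992), 351--370.

\bibitem{T} R.~Taylor,
Constrained switchings in graphs,
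in \emph{Combinatorial Mathematics VIII}, Lecture Notes in Math. \textbf{884},
Springer (1981), 314--336.

\bibitem{TY} K.~Tikhomirov and P.~Youssef,
Sharp Poincar\'e and log-Sobolev inequalities for the switch chain on regular
bipartite graphs, \emph{Probab. Theory Related Fields} \textbf{185} (2023),
89--184.

\end{thebibliography}

\end{document}
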